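\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thma}{Theorem}[section]
\newtheorem{lemma}[thma]{Lemma}
\newtheorem{cor}[thma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nilp}{\operatorname{Nilp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

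\title[Implicit nc function theorems without invertibility]{Implicit function and rank theorems for free noncommutative functions with non-invertible derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47J07; 46L52; 46L07; 16G20}
\keywords{Free noncommutative functions; implicit function theorem; rank theorem; operator spaces; analytic continuation}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for an equation $F(X,Y)=Z$, where $F$ is a free noncommutative function over operator spaces, to be solved by a uniformly analytic noncommutative function near an arbitrary matrix point. The partial derivative, which is invertible in the theorem of Abduvalieva and Kaliuzhnyi-Verbovetskyi, may be right invertible, left invertible, or of constant rank. It has to be tested at a canonical second point, to which every germ is shown to continue. We also prove a rank theorem and show that formal solvability does not imply analytic solvability. As applications, we answer a question of Agler and McCarthy and classify the algebras of germs at all matrix points.
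\end{abstract}

\maketitle

\section{Introduction and Statements of the Results}

\subsection{Free nc functions}

Free noncommutative (nc) functions act on square matrices of every size and preserve intertwining relations. Their study goes back to J.~L.~Taylor \cite{Taylor}. We use the framework of the monograph \cite{KV}, and begin with the notation and facts that we need.

Let $\F$ be $\mathbb{R}$ or $\C$. The letters $\cV,\cW,\cX,\cY,\cZ$ denote complete operator spaces over $\F$. Products carry the maximum norm, and ``cb'' means completely bounded. A \emph{point of size $n$} over $\cV$ is an element of $\cV^{n\times n}$. For points $X,X'$ of sizes $n,n'$, put
\[
\Hom(X,X')=\{T\in\F^{n'\times n}\colon TX=X'T\},\qquad \cC(X)=\Hom(X,X).
\]
The algebra $\cC(X)$ is the \emph{commutant} of $X$. A $\cW$-valued \emph{nc function} is a size-preserving map $f$, from a set of points over $\cV$ closed under direct sums to the points over $\cW$, such that $\Hom(X,X')\subseteq\Hom(f(X),f(X'))$.

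We write $P^{(m)}$ for the direct sum of $m$ copies of a point $P$, and $L^{(m)}$ for the blockwise action of a linear map $L$ on $m\times m$ block matrices. The nc balls about $P\in\cV^{s\times s}$ are the sets
\[
B_{\rm nc}(P,\rho)=\coprod_{m\ge1}\{X\in\cV^{sm\times sm}\colon\|X-P^{(m)}\|<\rho\}.
\]
\emph{Near $P$} always means on some such ball, with one radius for all $m$. A \emph{germ at $P$} is a bounded nc function near $P$, two such functions being identified if they agree near $P$.

Germs are uniformly analytic \cite[Chapter 7]{KV}. The right difference-differential operator $\Delta$ is linear in the direction $H$ and satisfies
\begin{gather}
f\left(\begin{bmatrix}X'&H\\0&X\end{bmatrix}\right)=\begin{bmatrix}f(X')&\Delta f(X',X)(H)\\0&f(X)\end{bmatrix},\notag\\
Tf(X)-f(X')T=\Delta f(X',X)(TX-X'T)\label{eq:diff}
\end{gather}
for every scalar matrix $T$ of the appropriate size. Moreover,
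\begin{equation}\label{eq:nat}
T\,\Delta f(X',X)(H)\,S=\Delta f(Y',Y)(THS)
\end{equation}
if $T\in\Hom(X',Y')$ and $S\in\Hom(Y,X)$. The derivative is $\delta f(X)=\Delta f(X,X)$. At a direct sum $\bigoplus X_i$ it acts on the $(i,j)$ block by $\Delta f(X_i,X_j)$. Near $P$ we have, with $c$ independent of $m$,
\begin{equation}\label{eq:lip}
\|f(X)-f(P)^{(m)}\|+\|\delta f(X)-\delta f(P)^{(m)}\|_{\cb}\le c\|X-P^{(m)}\|.
\end{equation}
See \cite[Chapters 2--4, 7]{KV}. Both \eqref{eq:lip} and the convergence of the Taylor--Taylor series follow by evaluating $f$ on block bidiagonal matrices, so they hold over either field.

Our starting point is the main theorem of Abduvalieva and Kaliuzhnyi-Verbovetskyi. Here $\delta^Y$ is the partial derivative in $Y$.

\begin{thma}[{\cite[Theorem 1.3]{AKV}}]\label{thm:AKV}
Let $F$ be a $\cZ$-valued germ at $(X^0,Y^0)\in(\cX\times\cY)^{s\times s}$ with $F(X^0,Y^0)=0$. If $\delta^YF(X^0,Y^0)$ has a cb inverse, then there is a germ $f$ at $X^0$ with $f(X^0)=Y^0$ such that, near $(X^0,Y^0)$, the equations $F(X,Y)=0$ and $Y=f(X)$ are equivalent.
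\end{thma}

We determine what can replace invertibility in this theorem. Classically a right inverse suffices for the existence of an implicit function. For nc functions it does not, even when $F$ is a polynomial and a formal solution exists (Theorem \ref{thm:nilp}). The correct condition involves a second point.

\subsection{The setting of operator spaces}

Call points $P_1,\dots,P_k$ a \emph{Schur family} if every nonzero element of every $\Hom(P_a,P_b)$, including those with $a=b$, is invertible. A \emph{Schur form} of $P\in\cV^{s\times s}$ is a block upper triangular matrix, similar to $P$, whose diagonal blocks are a Schur family. A composition series provides one. A Schur form with the fewest diagonal blocks is called \emph{minimal}. If these blocks are $P_1,\dots,P_k$, we call
\[
P^\flat=P_1\oplus\cdots\oplus P_k
\]
the \emph{reduction} of $P$, and the $P_a$ its \emph{blocks}. The blocks need not be irreducible. For instance, $P^\flat=P$ whenever $\cC(P)=\F I$, whatever the invariant subspaces of $P$ are.

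Call a $P^{(s)}$-invariant subspace of $(\F^s)^s$ \emph{distinguished} if the restriction of $P^{(s)}$ to it has a block triangular form with all diagonal blocks among $P_1,\dots,P_k$. Define the algebra
\[
\cA(P)=\{a\in\F^{s\times s}\colon a^{(s)}\text{ leaves every distinguished subspace invariant}\}.
\]

Suppose $Q$ lies in the closure of the similarity orbit of $P$, and let $f$ be a germ at $Q$. Extended by the rule $f(SXS^{-1})=Sf(X)S^{-1}$, it is defined and bounded near $P$. We say that it \emph{induces} a germ at $P$. This applies to $Q=P^\flat$, since block diagonal similarities make the off-diagonal part of a Schur form arbitrarily small.

\begin{thma}[Continuation theorem]\label{thm:cont}
Let $P\in\cV^{s\times s}$. Then:
\begin{enumerate}
\item[I.] The reduction $P^\flat$ is unique up to similarity, and $\cC(P^\flat)$ is a semisimple algebra. The points $P$ and $P^\flat$ are similar if and only if $\cC(P)$ is semisimple.
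\item[II.] Every germ at $P$ is induced by exactly one germ at $P^\flat$.
\item[III.] The set of values $f(P)$ of $\cW$-valued germs at $P$ is $\cA(P)\otimes\cW$. If $\cC(P)$ is semisimple, then $\cA(P)$ is the commutant $\cC(P)'$ of $\cC(P)$.
\end{enumerate}
\end{thma}

We use the same letter for a germ and its continuation to $P^\flat$.

A \emph{generalized inverse} of a linear map $A$ is a linear map $G$ with $AGA=A$. We call $\delta^YF$ \emph{regular at} a point $Q$ if, near $Q$, the maps $\delta^YF(X,Y)$ have generalized inverses with uniformly bounded cb norms. By Lemma \ref{lem:reg}, this holds whenever $\delta^YF(Q)$ has a cb right or left inverse. If $\cY$ and $\cZ$ are finite-dimensional, it says exactly that near $Q$ the rank of $\delta^YF(X,Y)$ depends only on the size of $(X,Y)$.

The following is our main result.

\begin{thma}[Implicit nc function theorem]\label{thm:impl}
Let $F$ be a $\cZ$-valued germ at $P=(X^0,Y^0)\in(\cX\times\cY)^{s\times s}$ with $F(P)=0$, and let $L=\delta^YF(P^\flat)$. Then:
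\begin{enumerate}
\item[I.] There is a germ $f$ at $(X^0,0)$ with $f(X^0,0)=Y^0$ and
\[
F(X,f(X,Z))=Z\quad\text{near }(X^0,0)
\]
if and only if $L$ has a cb right inverse and $Y^0\in\cA(X^0)\otimes\cY$.
\item[II.] There is a germ $f$ at $(X^0,0)$ with
\[
f(X,F(X,Y))=Y\quad\text{near }P
\]
if and only if $L$ has a cb left inverse.
\item[III.] There is a germ $f$ at $(X^0,0)$ with $f(X^0,0)=Y^0$ and
\[
F\big(X,f(X,F(X,Y))\big)=F(X,Y)\quad\text{near }P
\]
if and only if $\delta^YF$ is regular at $P^\flat$ and $Y^0\in\cA(X^0)\otimes\cY$.
\item[IV.] There is a germ $\Phi$ at $(X^0,Y^0,0)$ with
\begin{equation}\label{eq:Phi}
\Phi(X,Y,F(X,Y))=Y,\qquad F\big(X,\Phi(X,Y,F(X,Y'))\big)=F(X,Y')
\end{equation}
for $(X,Y)$ and $(X,Y')$ near $P$ if and only if $\delta^YF$ is regular at $P^\flat$. If $L$ has a cb right inverse, one can also arrange that $F(X,\Phi(X,Y,Z))=Z$.
\end{enumerate}
\end{thma}

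In III, $f(X,Z)$ solves $F(X,\cdot)=Z$ whenever this equation has a solution near $Y^0$. Part IV does the same without any condition on $Y^0$, at the price of an initial guess $Y$. It also parametrizes implicit functions. If one germ $f_0$ satisfies $f_0(X^0)=Y^0$ and $F(X,f_0(X))=0$, then by \eqref{eq:Phi} the germs with these two properties are exactly the germs $\Phi(X,h(X),0)$, where $h$ is any germ with $h(X^0)=Y^0$.

\begin{thma}[Inverse nc function theorem]\label{thm:inv}
Let $g$ be an $\cX$-valued germ at $Y^0\in\cY^{s\times s}$. Put $X^0=g(Y^0)$ and $Y^\flat=(Y^0)^\flat$. Among the germs $f$ at $X^0$ with $f(X^0)=Y^0$, there is one satisfying
\begin{enumerate}
\item[I.] $g\circ f=\id$ if and only if $\delta g(Y^\flat)$ has a cb right inverse and $Y^0\in\cA(X^0)\otimes\cY$;
\item[II.] $f\circ g=\id$ if and only if $\delta g(Y^\flat)$ has a cb left inverse;
\item[III.] $g\circ f\circ g=g$ if and only if $\delta g$ is regular at $Y^\flat$ and $Y^0\in\cA(X^0)\otimes\cY$.
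\end{enumerate}
\end{thma}

\subsection{The finite-dimensional setting}

In this subsection $\F=\C$. A \emph{local isomorphism} at $P\in(\C^d)^{s\times s}$ is a $\C^d$-valued germ $\varphi$ with $\delta\varphi(P)$ invertible. By Theorem \ref{thm:AKV}, these are the germs that have an inverse germ at $\varphi(P)$. A $\C^e$-valued germ $g$ at $P$ is \emph{linearizable of rank $r$} if there are local isomorphisms $\varphi$ at $P$ and $\psi$ at $g(P)$ such that
\[
\psi\circ g=\Lambda\circ\varphi,\qquad \Lambda(X_1,\dots,X_d)=(X_1,\dots,X_r,0,\dots,0).
\]

Choose the basis of $\C^s$ so that $Q=g(P^\flat)$ is in minimal Schur form, with diagonal blocks $Q_1,\dots,Q_k$ of sizes $n_1,\dots,n_k$. Let $\cM_{ab}$ be the space of block matrices $[H_{ij}]$ such that $H_{ij}=0$ unless $i\le a$ and $j\ge b$. Put
\[
\cT=\ran\delta g(P^\flat),\qquad \cT_{ab}=\{H_{ab}\colon H\in\cT\cap\cM_{ab}\}.
\]
A point is \emph{scalar} if all its coordinates are multiples of the identity.

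\begin{thma}[Nc rank theorem]\label{thm:rank}
Let $1\le r\le\min(d,e)$. The germ $g$ is linearizable of rank $r$ if and only if the following conditions hold:
\begin{enumerate}
\item[1.] $\rank\delta g(X)=rn^2$ for all $X$ near $P^\flat$, where $n$ is the size of $X$.
\item[2.] $\dim\cT_{ab}=rn_an_b$ for all $a,b$.
\item[3.] If $r=1$, then $n_1=\dots=n_k=1$.
\item[4.] If $r=d-1$, then $g$ maps no block of $P^\flat$ of size greater than $1$ to a scalar point.
\end{enumerate}
\end{thma}

For $s=1$, conditions 2--4 follow from condition 1, and the statement has its classical form.

\subsection{The setting of nilpotent matrices}

For $X^0\in\cX^{s\times s}$, let $\Nilp(X^0)$ be the set of $X\in\cX^{sm\times sm}$, $m\ge1$, for which $X-X^{0(m)}$ is nilpotent as an $m\times m$ matrix over the tensor algebra of $\cX^{s\times s}$. Nc functions on this set play the role of formal power series. By Artin's theorem \cite{Artin}, a formally solvable system of analytic equations in commuting variables has a convergent solution, with no hypothesis on the derivative. The nc analogue is false, and it stays false if the derivative at the center is surjective. Below, $E_{ij}$ are the matrix units.

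\begin{thma}\label{thm:nilp}
Let $F_0=(x+xy)z-zy-xw+2wx$.
\begin{enumerate}
\item[I.] With $X=(x,z)$ and $Y=(y,w)$, the equation $F_0(X,Y)=0$ is solved by a nc function on $\Nilp(0)$ that vanishes at $0\in\F^2$. It is solved by no germ at $0$.
\item[II.] Let $X=(x,z,a,b)$, $Y=(y,w,y_1,y_2)$, and $F=F_0+ay_1+by_2$. Let
\[
X^0=(0,0,\diag(0,1,1),E_{12})\in(\F^4)^{3\times3},\qquad Y^0=0.
\]
Then $\delta^YF(X^0,Y^0)$ is surjective, and $F(X,Y)=0$ is solved by a nc function on $\Nilp(X^0)$ that vanishes at $X^0$. It is solved by no germ at $X^0$.
\end{enumerate}
\end{thma}

In particular, $P^\flat$ cannot be replaced by $P$ in Theorem \ref{thm:impl}.

\subsection{Remarks}

Theorem \ref{thm:AKV}, which we use as a tool, corresponds to the case where parts I and II of Theorem \ref{thm:impl} hold together. The necessity statements in Theorem \ref{thm:impl} concern the equations $F=Z$ with variable right-hand side. As in the commutative case, the single equation $F=0$ may be solvable without them.

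Other nc inverse and implicit function theorems are due to Pascoe \cite{Pascoe}, Agler and McCarthy \cite{AM}, Klep and \v{S}penko \cite{KS}, and Mancuso \cite{Mancuso}. They produce an analytic inverse or implicit function in situations where the relevant derivative is bijective. The closest work on the surjective case is \cite[Section 6]{AM}. There Agler and McCarthy ask whether a derivative of full rank can always be turned into an invertible partial derivative by a change of variables, and prove this under a genericity assumption. Corollary \ref{cor:AM} gives the full answer. Lu \cite{Lu} has recently shown by a dimension count that the zero sets of certain quadratic polynomials are not nc manifolds.

Klep, Vinnikov, and Vol\v{c}i\v{c} \cite{KVV} developed the local theory at direct sums of irreducible tuples, including the construction of germs with prescribed jets. Theorem \ref{thm:cont} treats arbitrary points. One cannot continue germs to the direct sum of the composition factors of $P$ in general: in \cite[Section 7]{AM} there is a germ whose value at an upper triangular pair is not upper triangular.

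Several ideas in the proofs come from elsewhere. Lemma \ref{lem:steps} rests on Ringel's simplification theorem \cite{Ringel}. The $4\times4$ block matrix in Lemma \ref{lem:ext} is a matrix form of an argument of Happel and Ringel \cite{HR}. Lemma \ref{lem:slice} is a slice construction in the manner of Luna \cite{Luna} and Le Bruyn and Procesi \cite{LP}, made uniform in the matrix size. Lemma \ref{lem:reg} adapts the standard perturbation argument for generalized inverses; cf.\ \cite{NC}. Forcing divergence by a functional equation is familiar from Becker's counterexample to Artin approximation with constraints \cite{Becker}.

\section{Proofs of the main results}

Let $T\in\cC(P)$, and let $E$ be $\ker T$ or $\ran T$. Then $E$ is invariant for $P$, so $P$ is $2\times2$ block upper triangular in a basis adapted to $E$. Passing from $P$ to the block diagonal part of this matrix, or to any point similar to it, will be called an \emph{elementary step}. The new point lies in the closure of the similarity orbit of $P$.

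The points over $\cV$, together with a point of size zero, form an abelian category. We use Ringel's theorem \cite[Section 1.2]{Ringel} in the following form. Given a Schur family, let $\cF$ be the class of points having a block triangular form with diagonal blocks in the family. Then $\cF$ is closed under extensions and under kernels, images, and cokernels of morphisms between its members. Its simple objects are the members of the family. In particular, the Jordan--H\"older theorem holds in $\cF$.

\begin{lemma}\label{lem:steps}
Finitely many elementary steps lead from $P$ to a point with semisimple commutant. Every such point is similar to the block diagonal part of every minimal Schur form of $P$.
\end{lemma}

\begin{proof}
Among the points reachable from $P$, choose $Q$ with $\dim\cC(Q)$ maximal. Write $h=\dim\Hom$. If an exact sequence $0\to A\to Q\to B\to0$ does not split, then
\[
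h(Q,Q)\le h(A,Q)+h(B,Q)<h(A,A)+h(A,B)+h(B,A)+h(B,B),
\]
by left exactness of $\Hom$ and because the identity of $B$ does not lift to $Q$. The right-hand side is $\dim\cC(A\oplus B)$. By maximality, the kernel and the range of each $T\in\cC(Q)$ therefore have invariant complements. Hence $TT'T=T$ for some $T'\in\cC(Q)$. If $T$ is in the radical of $\cC(Q)$, so is the idempotent $TT'$, and thus $T=0$. So $\cC(Q)$ is semisimple.

Now let $Q$ be any reachable point with semisimple commutant. A decomposition of $I$ into primitive orthogonal idempotents of $\cC(Q)$ writes $Q$ as the direct sum of a Schur family $Q_1,\dots,Q_l$. Apply Ringel's theorem to this family. If $A\oplus B\in\cF$, then $A$ and $B$ are in $\cF$, and so is any extension of $B$ by $A$, with the same composition factors as $A\oplus B$. Retracing the steps, we find that $P$ has a Schur form with diagonal blocks $Q_1,\dots,Q_l$ in some order.

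Next apply Ringel's theorem to the diagonal blocks $P_1,\dots,P_k$ of any Schur form of $P$. Elementary steps stay in the corresponding class $\cF$ and preserve composition factors there. So the $Q_i$ lie in $\cF$, and together they have the factors $P_1,\dots,P_k$. Thus $l\le k$, and equality forces the two families to agree up to order and similarity.
\end{proof}

Let $f$ be a bounded nc function on $B_{\rm nc}(P,\rho)$. The \emph{saturation} $\Omega$ of this ball is the set of points $X$ such that some $X\oplus X'$ is similar to a point of the ball. Extend $f$ by similarity. Then $f(X\oplus X')$ is block diagonal, and we define $f(X)$ as its first block. If $T\in\Hom(X_1,X_2)$, then $T\oplus0\in\Hom(X_1\oplus X_1',X_2\oplus X_2')$, so this is a well-defined nc function on $\Omega$.

The set $\Omega$ is closed under similarities, direct sums, and direct summands. If $Y$ is close to $X^{(m)}$, then a permutation of the basis takes $Y\oplus X'^{(m)}$ equally close to $(X\oplus X')^{(m)}$. Hence every point of $\Omega$ is the center of a nc ball in $\Omega$ on which $f$ is bounded. Finally, $\Omega$ is closed under extensions, since $\sm{X'&H\\0&X}$ is similar to $\sm{X'&tH\\0&X}$ for all $t\ne0$. From now on, germs are tacitly extended to saturations.

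\begin{lemma}\label{lem:ext}
If $P'$ is obtained from $P$ by an elementary step, then every germ $f$ at $P$ is induced by a germ at $P'$.
\end{lemma}

\begin{proof}
Let $\Omega$ be as above, and let $T\in\cC(P)$ define the step. We may assume that $T$ is neither zero nor invertible. Let $A,B,C$ be the points that $P$ induces on the kernel, range, and cokernel of $T$. Then $P$ is similar both to $\sm{A&J\\0&B}$ and to $\sm{B&K\\0&C}$ for some $J,K$. The matrix
\[
\begin{bmatrix}A&J&0&0\\0&B&0&K\\0&0&B&K\\0&0&0&C\end{bmatrix}
\]
is an extension of $P$ by $P$, so it lies in $\Omega$. Subtract the second block row from the third, and add the third block column to the second. This similarity splits off $B$ as a direct summand. Therefore $B\in\Omega$.

Suppose first that the step uses $\ker T$, so that we may take $P'=A\oplus B$. For $X$ of size $sm$, put
\[
\widehat X=\begin{bmatrix}X&J_m\\0&B^{(m)}\end{bmatrix},\qquad J_m=\begin{bmatrix}J\\0\end{bmatrix}^{(m)}.
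\]
The point $\widehat{P'}$ is similar to $P\oplus B$, so it belongs to $\Omega$. After a permutation of the basis, the distance from $\widehat X$ to $\widehat{P'}^{(m)}$ is $\|X-P'^{(m)}\|$. Consequently $\widehat X\in\Omega$ for $X$ near $P'$, and
\[
f'(X):=f(\widehat X)_{11}
\]
is bounded near $P'$.

We claim that $f'$ is a nc function. Let $X_1,X_2$ be near $P'$, of sizes $sm_1,sm_2$, and let $S\in\Hom(X_1,X_2)$. The point
\[
N=\begin{bmatrix}X_2&J_{m_2}&SJ_{m_1}\\0&B^{(m_2)}&0\\0&0&B^{(m_1)}\end{bmatrix}
\]
is an extension of $B^{(m_1)}$ by $\widehat X_2$, so $N\in\Omega$. We have
\[
\sm{I&0\\0&I\\0&0}\in\Hom(\widehat X_2,N),\qquad \sm{S&0\\0&0\\0&I}\in\Hom(\widehat X_1,N).
\]
Applying $f$ and comparing $(1,1)$ blocks gives $f'(X_2)=f(N)_{11}$ and $Sf'(X_1)=f(N)_{11}S$. This proves the claim. If $X$ also lies in $\Omega$, then $\sm{I\\0}\in\Hom(X,\widehat X)$ gives $f'(X)=f(X)$. This holds near any point that is similar to $P$ and close enough to $P'$. So $f'$ induces $f$.

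If the step uses $\ran T$, take $P'=B\oplus C$ and $K_m=\begin{bmatrix}0&K\end{bmatrix}^{(m)}$, and put
\[
\widehat X=\begin{bmatrix}B^{(m)}&K_m\\0&X\end{bmatrix},\qquad f'(X)=f(\widehat X)_{22},\qquad
N=\begin{bmatrix}B^{(m_2)}&0&K_{m_2}S\\0&B^{(m_1)}&K_{m_1}\\0&0&X_1\end{bmatrix}.
\]
The same argument applies, with the intertwiners $\sm{0&I&0\\0&0&I}\in\Hom(N,\widehat X_1)$, $\sm{I&0&0\\0&0&S}\in\Hom(N,\widehat X_2)$, and $\sm{0&I}\in\Hom(\widehat X,X)$.
\end{proof}

The next lemma uses averaging. By Wedderburn's theorem, a finite-dimensional semisimple $\F$-algebra $\cC$ is a product of matrix algebras over $\mathbb{R}$, $\C$, or the quaternions. It is therefore spanned by a finite group $\Gamma$ of invertible elements: in each factor take the monomial matrices whose nonzero entries are among $\pm1,\pm i,\pm j,\pm k$. Any linear map $G$ between $\cC$-bimodules then gives a bimodule map
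\begin{equation}\label{eq:avg}
Z\mapsto|\Gamma|^{-2}\sum_{a,b\in\Gamma}a^{-1}G(aZb)b^{-1}.
\end{equation}
When $\cC$ acts by matrix multiplication, this map is cb if $G$ is. We write $[S,P]=SP-PS$.

\begin{lemma}\label{lem:slice}
Let $P\in\cV^{s\times s}$ have semisimple commutant $\cC$.
\begin{enumerate}
\item[I.] To every cb $\cC$-bimodule map $G\colon\cZ^{s\times s}\to\cY^{s\times s}$ one can assign linear maps $G_R\colon\cZ^{sm\times sm}\to\cY^{sm\times sm}$, for $R$ of size $sm$ near $P$, such that $(R,Z)\mapsto G_R(Z)$ is a nc function and
\[
\|G_R-G^{(m)}\|\le c\|R-P^{(m)}\|
\]
with $c$ independent of $m$. The assignment preserves compositions and identity maps.
\item[II.] Every $Q\in\cW^{s\times s}$ that commutes with $\cC$ is the value at $P$ of a germ.
\item[III.] Suppose, in addition, that $L\colon\cV^{s\times s}\to\cW^{s\times s}$ is a cb $\cC$-bimodule map with $L([S,P])=[S,Q]$ for all $S\in\F^{s\times s}$. Then there is a germ $f$ with $f(P)=Q$ and $\delta f(P)=L$.
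\end{enumerate}
\end{lemma}

\begin{proof}
Averaging a linear projection onto $\cC$ gives a bimodule decomposition $\F^{s\times s}=\cC\oplus\cU$. The bimodule map $S\mapsto[S,P]$ is injective on $\cU$. By the Hahn--Banach theorem its restriction to $\cU$ has a bounded left inverse, which is cb because it has finite rank. Averaging, we obtain a cb bimodule map
\[
\pi\colon\cV^{s\times s}\to\cU,\qquad \pi([S,P])=S\quad(S\in\cU).
\]
Consider the equation
\[
\pi^{(m)}\big((I+S)^{-1}R(I+S)-P^{(m)}\big)=0,\qquad S\in\cU^{m\times m}.
\]
Its left-hand side is a germ over the operator space $\cV^{s\times s}\times\cU$ at the point $(P,0)$ of size one. Its derivative in $S$ there is $-\id$. Theorem \ref{thm:AKV} gives a solution $S(R)$ with $S(P)=0$ and $\delta S(P)=\pi$. Put
\[
u(R)=I+S(R),\qquad H(R)=u(R)^{-1}Ru(R)-P^{(m)}.
\]
Then $\pi^{(m)}(H(R))=0$, and both $S(R)$ and $H(R)$ are $O(\|R-P^{(m)}\|)$ uniformly in $m$.

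We claim that for $R,R'$ near $P$ and $T\in\Hom(R,R')$, all $s\times s$ blocks of $\widetilde T=u(R')^{-1}Tu(R)$ lie in $\cC$. Write $\widetilde T=T_0+T_1$, where the blocks of $T_0$ are in $\cC$ and those of $T_1$ are in $\cU$. With $H=H(R)$ and $H'=H(R')$, the intertwining relation reads
\[
T_1P^{(m)}-P^{(m')}T_1=H'\widetilde T-\widetilde TH.
\]
Apply $\pi$ to each block. Being a bimodule map, it annihilates the blocks of $H'T_0$ and $T_0H$. Hence $T_1=\pi(H'T_1-T_1H)$ blockwise, and
\[
\|T_1\|\le\|\pi\|_{\cb}(\|H\|+\|H'\|)\|T_1\|.
\]
On a small enough nc ball this forces $T_1=0$, as claimed.

With $u=u(R)$, define
\[
G_R(Z)=u\,G^{(m)}(u^{-1}Zu)\,u^{-1},\qquad Q_R=u\,Q^{(m)}u^{-1}.
\]
By the claim, both expressions respect intertwinings. The other assertions of I and II follow at once. For III, take $f(R)=Q_R+L_R(R-P_R)$. Then $f(P)=Q$ and
\[
\delta f(P)(V)=[\pi(V),Q]+L\big(V-[\pi(V),P]\big)=L(V).\qedhere
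\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Part I follows from Lemma \ref{lem:steps}. Inducing germs is transitive, so existence in II follows from Lemmas \ref{lem:steps} and \ref{lem:ext}. For uniqueness, suppose a bounded nc function on $B_{\rm nc}(P^\flat,\rho)$ induces the zero germ at $P$. In each size $sm$ it vanishes on a nonempty open subset of the ball. Since the ball is convex and the function is analytic, it vanishes identically.

For III, let $\cB$ be the unital algebra of values $h(P)$ of $\F$-valued germs $h$ at $P$. Bounded functionals on $\cW$ are cb and separate points, so the value of a $\cW$-valued germ lies in $\cB\otimes\cW$. Finite sums $\sum h_i\otimes w_i$ attain all of $\cB\otimes\cW$. Clearly $\cB\subseteq\cC(P)'$, with equality when $\cC(P)$ is semisimple by Lemma \ref{lem:slice}. It remains to prove that $\cB=\cA(P)$.

Let $\cF$ be the class determined by the blocks $P_a$ of $P^\flat$. It lies in the saturation of every ball about $P^\flat$, so by II every germ at $P$ is defined on $\cF$. The inclusion of a distinguished subspace is an intertwiner from a point of $\cF$ to $P^{(s)}$. Hence $\cB\subseteq\cA(P)$.

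Conversely, let $e_1,\dots,e_s$ be the standard basis of $\F^s$, and put
\[
E=\{(be_1,\dots,be_s)\colon b\in\cB\}.
\]
This subspace is invariant under all $h(P^{(s)})$. Taking for $h$ the bounded functionals on $\cV$, we see that it is invariant under $P^{(s)}$. Choose a flag $(E_j)$ of $P^{(s)}$-invariant subspaces whose successive quotients are among the $P_a$. Each $h(P^{(s)})$ preserves the flag and acts on the quotients by the corresponding $h(P_a)$.

The values $h(P^\flat)$ fill $\cC(P^\flat)'$. By the double commutant theorem, this algebra acts irreducibly on the range of each primitive idempotent of $\cC(P^\flat)$, hence on the space of each block. So $(E\cap E_j)/(E\cap E_{j-1})$ is either zero or all of $E_j/E_{j-1}$, and $E$ is distinguished. If $a\in\cA(P)$, then $(ae_1,\dots,ae_s)\in E$, which means that $a\in\cB$.
\end{proof}

\begin{lemma}\label{lem:perm}
Let $f$ be a germ at $P$, and let $h$ be a germ at $f(P)$. Then $f(P^\flat)$ and $f(P)$ have the same reduction, so that $h$ is defined near $f(P^\flat)$. The continuation of $h\circ f$ to $P^\flat$ is the composition of the continuations. In particular, an identity between compositions of germs holds near $P$ if and only if it holds near $P^\flat$. Also, $(P,f(P))^\flat=(P^\flat,f(P^\flat))$.
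\end{lemma}

\begin{proof}
Consider an elementary step $R\to R'$ on the way from $P$ to $P^\flat$, defined by $T\in\cC(R)$. In an adapted basis, $R'=\lim_{t\to0}D_tRD_t^{-1}$ with $D_t=tI\oplus I$. By continuity, $f(R')=\lim_{t\to0}D_tf(R)D_t^{-1}$. Since $T\in\cC(f(R))$, the passage $f(R)\to f(R')$ is again an elementary step. The first assertion now follows from Lemma \ref{lem:steps}.

The composition of the continuations is a germ at $P^\flat$ that induces $h\circ f$, and there is only one such germ. For the last assertion, apply the first one to the germ $R\mapsto(R,f(R))$, and note that $(P^\flat,f(P^\flat))$ has the semisimple commutant $\cC(P^\flat)$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $F$ be a germ at $Q\in(\cX\times\cY)^{s\times s}$, let $L=\delta^YF(Q)$, and let $G$ be a cb map with $LGL=L$ and $GLG=G$. For $R$ of size $sm$, write $A=\delta^YF(R)$. The following are equivalent:
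\begin{enumerate}
\item[1.] $\delta^YF$ is regular at $Q$.
\item[2.] For $R$ near $Q$, one has $\|z-(LG)^{(m)}z\|\le\frac12\|z\|$ for all $z\in\ran A$.
\item[3.] For $R$ near $Q$, the map $G^{(m)}$ is injective on $\ran A$.
\end{enumerate}
They hold if $L$ has a cb right or left inverse. If $\cY$ and $\cZ$ are finite-dimensional, they hold if and only if $\rank A=m^2\rank L$ near $Q$.
\end{lemma}

Such a $G$ exists as soon as $L$ has a cb generalized inverse $G_0$: take $G=G_0LG_0$.

\begin{proof}
We omit the superscripts $(m)$ and put $D=A-L$. By \eqref{eq:lip}, $\|D\|_{\cb}$ is as small as we wish near $Q$.

If $AG_AA=A$ and $z\in\ran A$, then $z=AG_Az$. Since $(\id-LG)L=0$, we get $(\id-LG)z=(\id-LG)DG_Az$. Thus 1 implies 2. Clearly 2 implies 3.

Near $Q$, the map $\id+GD$ has an inverse of cb norm at most $2$, and
\begin{equation}\label{eq:GA}
GA=GL(\id+GD).
\end{equation}
Put $G_A=(\id+GD)^{-1}G$. Then $GAG_A=G$, so $G(AG_AA-A)=0$. Under condition 3 this gives $AG_AA=A$, which proves 1.

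If $L$ is surjective, then $LG=\id$, so $G$ is injective. If $L$ is injective, then $GL=\id$, so $GA$ is injective by \eqref{eq:GA}. In both cases 3 holds. In finite dimensions, \eqref{eq:GA} gives $\rank GA=m^2\rank L$, while 3 says that $\rank GA=\rank A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:impl}]
Write $P^\flat=(X^1,Y^1)$. By continuity, $F(P^\flat)=0$.

\emph{Sufficiency in IV.} By \eqref{eq:nat}, $L$ is a $\cC(P^\flat)$-bimodule map. Hence the average \eqref{eq:avg} of a generalized inverse of $L$ is again one. So there is a cb bimodule map $G$ with $LGL=L$ and $GLG=G$. Apply Lemma \ref{lem:slice} at $P^\flat$, write $R=(X,Y)$, and consider the equation
\begin{equation}\label{eq:aux}
G_R\big(F(X,Y+W)-Z\big)+W-(GL)_R(W)=0.
\end{equation}
Its left-hand side is a germ in $(R,Z,W)$ at $(P^\flat,0,0)$. It vanishes there, and its derivative in $W$ is $GL+\id-GL=\id$. Theorem \ref{thm:AKV} gives a locally unique solution $W(X,Y,Z)$, which is a germ. Put
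\[
\Phi(X,Y,Z)=Y+W(X,Y,Z).
\]
If $Z=F(X,Y)$, then $W=0$ solves \eqref{eq:aux}. This is the first identity in \eqref{eq:Phi}. Applying the idempotent $(GL)_R$ to \eqref{eq:aux} gives
\begin{equation}\label{eq:GR}
G_R(z)=0,\qquad\text{where } z=F(X,\Phi(X,Y,Z))-Z.
\end{equation}
If $L$ is surjective, then $L_RG_R=\id$, and so $z=0$ for all small $Z$.

In general, let $Z=F(X,Y')$ and $Y''=\Phi(X,Y,Z)$. By \eqref{eq:diff},
\begin{equation}\label{eq:corner}
\begin{bmatrix}0&F(X,Y'')-F(X,Y')\\0&0\end{bmatrix}
=\delta^YF\big((X,Y')\oplus(X,Y'')\big)\begin{bmatrix}0&Y''-Y'\\0&0\end{bmatrix}.
\end{equation}
The corner entry on the left is $z$. Condition 2 of Lemma \ref{lem:reg} and \eqref{eq:GR} give
\[
\|z\|\le2\|L\|_{\cb}\|G^{(m)}z\|\le2\|L\|_{\cb}\|G^{(m)}-G_R\|\,\|z\|.
\]
On a small enough nc ball this forces $z=0$, which is the second identity in \eqref{eq:Phi}. All these identities pass by similarity to the germ that $\Phi$ induces at $(P,0)$.

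\emph{Sufficiency in I and III.} In both cases $\delta^YF$ is regular at $P^\flat$. By Theorem \ref{thm:cont} there is a germ $h$ at $X^0$ with $h(X^0)=Y^0$. Take $f(X,Z)=\Phi(X,h(X),Z)$.

\emph{Sufficiency in II.} Again $\delta^YF$ is regular at $P^\flat$. If $S\in\cC(X^1)$, then \eqref{eq:diff} gives $L([S,Y^1])=[S,F(P^\flat)]=0$, so $[S,Y^1]=0$. Thus $\cC(X^1)=\cC(P^\flat)$ is semisimple and commutes with $Y^1$. By Lemma \ref{lem:slice} there is a germ $h$ at $X^1$ with $h(X^1)=Y^1$. Put $f(X,Z)=\Phi(X,h(X),Z)$, a germ at $(X^1,0)$.

For $(X,Y')$ near $P^\flat$, the point $Y''=f(X,F(X,Y'))$ satisfies $F(X,Y'')=F(X,Y')$. By \eqref{eq:GA}, $\delta^YF$ is injective near $P^\flat$, so \eqref{eq:corner} gives $Y''=Y'$. The germ induced by $f$ at $(X^0,0)$ is as required.

\emph{Necessity.} By Lemma \ref{lem:perm}, the assumed identities also hold near the reductions of their centers. In II, differentiation in $Y$ at $P^\flat$ gives $\delta^Zf(X^1,0)L=\id$. In IV, the reduction of $(X^0,Y^0,Y^0)$ is $(X^1,Y^1,Y^1)$. Differentiate the second identity in \eqref{eq:Phi} in $Y'$ at $Y'=Y$, and use the first. This shows that $\delta^Z\Phi(X,Y,F(X,Y))$ is a generalized inverse of $\delta^YF(X,Y)$ near $P^\flat$. Its cb norm is bounded by \eqref{eq:lip}.

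In I and III, $Y^0$ is the value at $X^0$ of the germ $f(\cdot,0)$, so $Y^0\in\cA(X^0)\otimes\cY$. By Lemma \ref{lem:perm} we may take $X^1=(X^0)^\flat$ and $Y^1=f(X^1,0)$. Put $G_0=\delta^Zf(X^1,0)$. In I, differentiation in $Z$ gives $LG_0=\id$. In III, differentiation in $Y$ gives $A'G'A=A$ near $P^\flat$, where
\[
A=\delta^YF(X,Y),\quad A'=\delta^YF\big(X,f(X,F(X,Y))\big),\quad G'=\delta^Zf(X,F(X,Y)).
\]
At $P^\flat$ this reads $LG_0L=L$. Put $G=G_0LG_0$, so that $LG=LG_0$. For $z\in\ran A$ we have
\[
z-(LG)^{(m)}z=\big(A'G'-(LG_0)^{(m)}\big)z.
\]
By \eqref{eq:lip}, condition 2 of Lemma \ref{lem:reg} holds, so $\delta^YF$ is regular at $P^\flat$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Apply Theorem \ref{thm:impl} to $F(X,Y)=g(Y)-X$. By Lemma \ref{lem:perm}, $P^\flat=(g(Y^\flat),Y^\flat)$, and $\delta^YF(X,Y)=\delta g(Y)$. If a germ $f(X,Z)$ satisfies one of the identities I--III of Theorem \ref{thm:impl}, then $f(X,0)$ satisfies the corresponding identity here; in II and III, set $X=g(Y)$. Conversely, if $f(X)$ satisfies one of the identities here, then $f(X+Z)$ satisfies the corresponding one there.
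\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
We begin with four observations.

(a) Over $\C$, a point with semisimple commutant is, up to similarity, a direct sum of copies of points $R_1,\dots,R_t$ such that
\begin{equation}\label{eq:orth}
\cC(R_i)=\C I,\qquad \Hom(R_j,R_i)=0\quad(i\ne j).
\end{equation}
Let $s_i$ be their sizes, and choose any $U_i\in(\C^q)^{s_i\times s_i}$. By \eqref{eq:orth}, the rule
\begin{equation}\label{eq:rule}
SR_j-R_iS\mapsto SU_j-U_iS,\qquad S\in\C^{s_i\times s_j},
\end{equation}
is a well-defined linear map. Let $L_{ij}$ be any linear extension of it to all $s_i\times s_j$ matrices over the underlying space. Acting blockwise, the $L_{ij}$ define a bimodule map over the commutant. So Lemma \ref{lem:slice} gives a germ $\mu$ with $\mu(R_i)=U_i$ and $\Delta\mu(R_i,R_j)=L_{ij}$.

If $q\ge2$, the $U_i$ can be chosen irreducible and pairwise non-similar. Take the first coordinates diagonal with simple, mutually disjoint spectra, and let all entries of the second coordinates be $1$. The same is possible if $q=1$ and all $s_i=1$. For such a choice the $U_i$ also satisfy \eqref{eq:orth}, so the maps \eqref{eq:rule} are injective.

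(b) Let $E$ and $K$ be subspaces of a finite-dimensional space. Let $L_0\colon E\to N$ be linear and injective on $E\cap K$, where $\dim N=\dim K$. Then the extensions of $L_0$ that are bijective on $K$ form a nonempty Zariski open subset of the affine space of all linear extensions. To find one, extend $L_0|_{E\cap K}$ to a bijection $K\to N$, combine it with $L_0$ on $E+K$, and extend arbitrarily.

(c) If $\lambda$ is a germ at $Q$ and $H\in\cM_{ab}$, then
\[
\delta\lambda(Q)(H)\in\cM_{ab},\qquad \big(\delta\lambda(Q)(H)\big)_{ab}=\Delta\lambda(Q_a,Q_b)(H_{ab}).
\]
Indeed, let $Q_{\le a}$ and $Q_{\ge b}$ be the upper left and lower right corners of $Q$ with the indicated block indices. By Theorem \ref{thm:cont}, $\lambda$ is defined near these points and near each $Q_a$. Apply \eqref{eq:nat} to the inclusion $Q_{\le a}\to Q$ and the projection $Q\to Q_{\ge b}$, and then to the projection $Q_{\le a}\to Q_a$ and the inclusion $Q_b\to Q_{\ge b}$.

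(d) A germ $\varphi$ is a local isomorphism at a point if and only if it is one at the reduction of that point. One direction is Lemma \ref{lem:perm} applied to $\varphi^{-1}\circ\varphi=\id$. The other holds because invertibility of the derivative is an open condition that is invariant under similarity. By \eqref{eq:diff}, a local isomorphism preserves the commutant of each block of the reduction.

\emph{Necessity.} By (d) and Lemma \ref{lem:perm}, $\varphi$ is a local isomorphism at $P^\flat$, $\psi$ is one at $Q^\flat$ and at $Q$, and $\psi\circ g=\Lambda\circ\varphi$ near $P^\flat$. This gives condition 1 and
\[
\delta\psi(Q)\cT=(\C^r\times0)^{s\times s}.
\]
By (c), $\delta\psi(Q)$ maps each $\cM_{ab}$ injectively into itself, hence onto itself. So the invertible map $\Delta\psi(Q_a,Q_b)$ takes $\cT_{ab}$ onto $(\C^r\times0)^{n_a\times n_b}$. This is condition 2.

A single matrix whose commutant is $\C I$ has size one. If $r=1$, then only the first coordinate of $\psi(Q)$, and hence of its diagonal block $\psi(Q_a)$, can be nonzero. Since $\cC(\psi(Q_a))=\C I$, we get $n_a=1$. If $r=d-1$ and $g(R)$ is scalar for a block $R$ of $P^\flat$, then $\psi(g(R))$ is scalar. So the first $d-1$ coordinates of $\varphi(R)$ are scalar. Since $\cC(\varphi(R))=\C I$, the block $R$ has size one.

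\emph{Sufficiency.} We construct the coordinates in four steps.

\emph{Step 1.} After a block diagonal similarity, we may assume that similar blocks $Q_a$ are equal. Apply (a) at $Q^\flat$ with $q=r$. By condition 3, we can make the maps \eqref{eq:rule} injective. Use condition 2 and (b), intersecting finitely many nonempty Zariski open sets when blocks are repeated. We obtain a $\C^r$-valued germ $\lambda$ such that every $\Delta\lambda(Q_a,Q_b)$ maps $\cT_{ab}$ onto $(\C^r)^{n_a\times n_b}$.

By (c), each $\C^r$-valued matrix in $\cM_{ab}$ lies in $\delta\lambda(Q)\cT$ modulo $\cM_{a-1,b}+\cM_{a,b+1}$, where $\cM_{0b}=\cM_{a,k+1}=0$. Induction on $a-b$ gives $\delta\lambda(Q)\cT=(\C^r)^{s\times s}$. Thus $p=\lambda\circ g$ has surjective derivative at $P^\flat$, and hence near $P^\flat$ by \eqref{eq:lip}.

Since $\ker\delta g(X)\subseteq\ker\delta p(X)$, condition 1 shows that these kernels are equal near $P^\flat$. Apply this at $X'\oplus X$ and use \eqref{eq:diff}. We get
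\begin{equation}\label{eq:hom}
\Hom(p(X),p(X'))=\Hom(g(X),g(X'))\qquad\text{for }X,X'\text{ near }P^\flat.
\end{equation}

\emph{Step 2.} We complete $p$ to a local isomorphism $\varphi=(p,\mu)$ at $P^\flat$. If $r=d$, take $\varphi=p$. Otherwise let $R_i$ be the pairwise non-similar blocks of $P^\flat$, of sizes $s_i$. We choose $U_i\in(\C^{d-r})^{s_i\times s_i}$ so that the points $(p(R_i),U_i)$ satisfy \eqref{eq:orth}. For $d-r\ge2$, use the choice in (a).

Let $d-r=1$. If $s_i>1$, then by condition 4 and \eqref{eq:hom} some coordinate $M$ of $p(R_i)$ is not scalar. So there is a basis $v_1,\dots,v_{s_i}$ with $Mv_1=v_2+\dots+v_{s_i}$. A matrix that is diagonal in this basis and commutes with $M$ is scalar. It therefore suffices to take the $U_i$ diagonal in these bases, with simple, mutually disjoint spectra.

The kernel $K_{ij}$ of the surjective map $\Delta p(R_i,R_j)$ has dimension $(d-r)s_is_j$. Suppose $SR_j-R_iS\in K_{ij}$ and $SU_j-U_iS=0$. By \eqref{eq:diff}, $S$ intertwines $(p(R_j),U_j)$ with $(p(R_i),U_i)$, so $SR_j-R_iS=0$. Hence (a) and (b) give a germ $\mu$ such that each $\Delta\mu(R_i,R_j)$ is injective on $K_{ij}$. Then $\delta\varphi(P^\flat)$ is injective, hence invertible.

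\emph{Step 3.} For $U$ of size $sm$ near $U^0=p(P^\flat)$, put
\[
X(U)=\varphi^{-1}\big(U,\mu(P^\flat)^{(m)}\big),\qquad \sigma(U)=g(X(U)),
\]
omitting the second argument if $r=d$. The map $X(\cdot)$ need not be a nc function. But $p(X(U))=U$, so \eqref{eq:hom} shows that $\sigma$ is one. It is bounded near $U^0$, and $\lambda\circ\sigma=\id$. Applying \eqref{eq:hom} to the identity matrix gives $g=\sigma\circ p$.

\emph{Step 4.} Let $U^\flat$ be the reduction of $U^0$. By Lemma \ref{lem:perm}, $\delta\sigma(U^\flat)$ is injective. For each pair of similarity classes of blocks of $U^\flat$, of sizes $n$ and $n'$, choose a linear isomorphism from $(\C^{e-r})^{n\times n'}$ onto a complement of the range of the corresponding $\Delta\sigma$. These maps define a $\cC(U^\flat)$-bimodule map $J$. By Lemma \ref{lem:slice},
\[
\Sigma(U,V)=\sigma(U)+J_U(V)
\]
is a germ at $(U^\flat,0)$, and its derivative there is invertible. We have $g=\Sigma\circ\Lambda\circ\varphi$ near $P^\flat$, and hence near $P$. By (d), $\varphi$ is a local isomorphism at $P$ and $\Sigma$ is one at $(p(P),0)$. Take $\psi=\Sigma^{-1}$.
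\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilp}]
Comparing coefficients shows that the equation
\begin{equation}\label{eq:eta}
\eta(t)=2t\,(1+\eta(2t))
\end{equation}
has exactly one formal solution, the divergent series $\eta(t)=\sum_{n\ge1}2^{n(n+1)/2}t^n$. In commuting variables $u,v$, the series $u(1+\eta(u))-\eta(v)$ vanishes at $u=2v$. So it equals $(u-2v)\sum c_{ij}u^iv^j$ for some real numbers $c_{ij}$. It follows that
\[
y=\eta(x),\qquad w=\sum_{i,j}c_{ij}x^izx^j
\]
satisfy $F_0=0$. On both nilpotent sets in the theorem the matrix $x$ is nilpotent, so these sums are finite and define nc functions. In II, add $y_1=y_2=0$.

Suppose germs $y,w$ at $0$ solve $F_0=0$. Then $\eta_0(t)=y(t,0)$ is analytic for small scalars $t$. Take $x=\diag(2t,t)$ and $z=\varepsilon E_{12}$ with small $\varepsilon\ne0$. The matrix $y(x,z)$ is upper triangular with diagonal entries $\eta_0(2t)$ and $\eta_0(t)$, and the $(1,2)$ entry of $xw-2wx$ is zero. So the $(1,2)$ entry of $F_0=0$ says that $\eta_0$ satisfies \eqref{eq:eta}. This contradiction proves I.

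In II, write $X^0=(0,0,a^0,b^0)$. Then
\[
\delta^YF(X^0,0)(H_1,\dots,H_4)=a^0H_3+b^0H_4,
\]
which is surjective because $\ran a^0+\ran b^0=\F^3$. The matrix $E_{32}$ commutes with $X^0$. The elementary step defined by its kernel leads to the diagonal point $(0,0,a^0,0)$, which is therefore $(X^0)^\flat$. It has the origin of $\F^4$ as a direct summand. By Theorem \ref{thm:cont} and Lemma \ref{lem:perm}, a germ at $X^0$ solving $F=0$ would continue to a solution near this origin. Setting $a=b=0$ contradicts I.
\end{proof}

\section{Applications}

Throughout this section $\F=\C$.

\subsection{Derivatives of full rank}

Let $g$ be a $\C^e$-valued germ at $P\in(\C^d)^{s\times s}$, where $1\le e<d$. Say that $g$ can be \emph{straightened} if, for some local isomorphism $\varphi$ at $P$, the partial derivative of $g\circ\varphi^{-1}$ at $\varphi(P)$ with respect to $e$ of the variables is invertible. Agler and McCarthy \cite[Section 6]{AM} ask whether surjectivity of $\delta g(P)$ is enough for such a change of variables. They obtain one, with $\varphi^{-1}$ polynomial, when $\cC(P)=\C I$ and the first $d-e$ coordinates of $P$ together with $g(P)$ generate $\C^{s\times s}$.

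\begin{cor}\label{cor:AM}
The germ $g$ can be straightened if and only if the following conditions hold:
\begin{enumerate}
\item[1.] $\delta g(P^\flat)$ is surjective.
\item[2.] Either $e\le d-2$, or $g$ maps no block of $P^\flat$ of size greater than $1$ to a scalar point.
\end{enumerate}
In particular, surjectivity of $\delta g(P)$ is enough when $\cC(P)$ is semisimple and $e\le d-2$.
\end{cor}

\begin{proof}
If $g$ can be straightened, then $g$ and the remaining $d-e$ coordinates of $\varphi$ form a local isomorphism, so $g$ is linearizable of rank $e$. The converse is clear. Apply Theorem \ref{thm:rank} with $r=e$. Its condition 1 is equivalent to surjectivity of $\delta g(P^\flat)$, which implies its condition 2. Its condition 3 is automatic, because for $e=1$ each $Q_a$ is a single matrix with commutant $\C I$.
\end{proof}

Both conditions can fail for polynomials with $\delta g(P)$ surjective. For the first, regard $F$ from Theorem \ref{thm:nilp} as a function of eight variables at $P=(X^0,0)$. The origin is a block of $P^\flat$, and $\delta F(0)=0$. For the second, take
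\[
g(x,y)=xy+yx+x^2y-1,\qquad P=(E_{12},E_{21})\in(\C^2)^{2\times2}.
\]
The pair $P$ is irreducible, $g(P)=0$, and
\[
\delta g(P)(H,K)=(\operatorname{tr}H)(E_{11}+E_{21})+H_{21}E_{21}+(\operatorname{tr}K)E_{12}+(H_{12}+K_{21})I
\]
is surjective. By the corollary, $g$ cannot be straightened.

When the rank is not full, condition 2 of Theorem \ref{thm:rank} is a further obstruction. Let $P=(\diag(0,1),0)$, let $\chi$ be the Riesz idempotent of $x$ for the part of its spectrum near $1$, and let $g(x,y)=(\chi x,\chi y\chi)$. In size $2m$, the map $g$ factors through the manifold of idempotents of rank $m$ equipped with two operators on their range. This manifold has dimension $4m^2$, which is also the rank of $\delta g(P^{(m)})$. Using \eqref{eq:lip}, we see that conditions 1, 3, and 4 hold with $r=1$. However, $\cT_{11}=0$.

\subsection{Algebras of germs}

Let $\mathcal{O}_P$ be the algebra of $\C$-valued germs at a point $P$ over $\C^d$. Klep, Vinnikov, and Vol\v{c}i\v{c} \cite{KVV} proved that if $P$ and $P'$ are direct sums of irreducible $d$-tuples, then $\mathcal{O}_P\cong\mathcal{O}_{P'}$ if and only if the unital algebras generated by $P$ and $P'$ are isomorphic. We can now remove the restriction on the points.

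\begin{cor}
For arbitrary points $P,P'$ over $\C^d$, the algebras $\mathcal{O}_P$ and $\mathcal{O}_{P'}$ are isomorphic if and only if $\cA(P^\flat)\cong\cA(P'^\flat)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:cont}, $\mathcal{O}_P\cong\mathcal{O}_{P^\flat}$. If $d\ge2$, apply observation (a) from the proof of Theorem \ref{thm:rank} with $q=d$. Choose the $U_i$ irreducible and pairwise non-similar, and extend the injective maps \eqref{eq:rule} to bijections. This gives a local isomorphism $\varphi$ at $P^\flat$ such that $U=\varphi(P^\flat)$ is a direct sum of irreducible tuples with $\cC(U)=\cC(P^\flat)$. If $d=1$, then $P^\flat$ is diagonal, and we take $U=P^\flat$.

In either case $\mathcal{O}_P\cong\mathcal{O}_U$, and the algebra generated by $U$ is $\cC(U)'=\cA(P^\flat)$. Do the same for $P'$ and apply the theorem of \cite{KVV}.
\end{proof}

\end{document}
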